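\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\DE}{\mathrm E}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\kF}{\mathcal F}
\newcommand{\kH}{\mathcal H}
\newcommand{\kM}{\mathcal M}
\newcommand{\kU}{\mathscr U}
\newcommand{\hb}{\hat\beta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Gaussian fluctuations for the subcritical two-dimensional stochastic heat and KPZ equations with general initial conditions}
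\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_\e$ solve the two-dimensional multiplicative stochastic heat equation, with noise mollified at scale $\e$ and coupling $\beta_\e=\hb\sqrt{2\pi/\log\e^{-1}}$, $\hb\in(0,1)$. Nakajima and Nakashima showed that the field $\beta_\e^{-1}(F(u_\e)-\IE[F(u_\e)])$ has a Gaussian limit, jointly in the function $F$, the time, the initial condition and $\hb$. The case $F=\log$ is the KPZ equation.

We give a short, self-contained proof, under weaker assumptions on $F$. We apply the Clark--Ocone formula in the natural filtration of the equation. One conditional Cauchy--Schwarz inequality then reduces the problem to the fact that $u_\e(t,x)$ asymptotically forgets the noise before any fixed earlier time. The proof needs no It\^o correction term, local limit theorem, spatial localization or rate of convergence.
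\end{abstract}

\noindent\textbf{Keywords}: KPZ equation, Stochastic heat equation, Edwards--Wilkinson equation, Clark--Ocone formula.\\
\noindent\textbf{AMS 2020 subject classifications}: Primary 60H15. Secondary 60F05, 60H07, 60K37.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main result}

Kardar, Parisi and Zhang \cite{KPZ86} modelled a growing interface by the equation
\[
\partial_t h=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\beta\dot\xi ,
\]
driven by a space-time white noise on $[0,\infty)\times\R^d$. The square of $\nabla h$ has no classical meaning, so one passes to $u=e^h$, which formally solves the stochastic heat equation (SHE) $\partial_tu=\frac12\Delta u+\beta u\dot\xi$. When $d=1$ this serves as a definition of $h$ \cite{BG97}.

When $d=2$ the SHE itself has to be regularized. Fix an even probability density $\phi\in C_c^\infty(\R^2)$, put $\phi_\e=\e^{-2}\phi(\cdot/\e)$, and let $\dot\xi_\e=\phi_\e*\dot\xi$ be the convolution in space. We study the It\^o equation
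\begin{equation}\label{eq:SHE}
\partial_tu_\e=\tfrac12\Delta u_\e+\beta_\e u_\e\dot\xi_\e,\qquad u_\e(0,\cdot)=u_0,\qquad
\beta_\e=\hb\sqrt{\frac{2\pi}{\log\e^{-1}}},
\end{equation}
in the subcritical regime $\hb\in(0,1)$. For $u_0\equiv1$ and small $\hb$, the field $\beta_\e^{-1}(\log u_\e-\IE[\log u_\e])$ was shown to be tight by Chatterjee and Dunlap \cite{CD20}, and to converge to the Edwards--Wilkinson field by Gu \cite{G20}. Caravenna, Sun and Zygouras \cite{CSZ20} proved the convergence for all $\hb<1$. They had earlier found the limit law at a single point.

\begin{theorem}[{\cite[Theorem 2.15]{CSZ17}}]\label{thm:onepoint}
Let $\hb\in(0,1)$, $u_0\equiv1$, $t>0$ and $x\in\R^2$. Then $\log u_\e(t,x)$ converges in law to a Gaussian variable $X_{\hb}$ with variance $\sigma^2(\hb)=-\log(1-\hb^2)$ and mean $-\sigma^2(\hb)/2$.
\end{theorem}

Nakajima and Nakashima \cite{NN21} extended the Edwards--Wilkinson limit to general initial conditions and general functions of $u_\e$. Our purpose is a simpler proof of their theorem. Let $\mathfrak C$ be the set of measurable $u_0$ with $0<\inf u_0\le\sup u_0<\infty$. Let $\mathfrak F$ be the set of $F\in C^1((0,\infty))$ such that, for some $C,m\ge1$,
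\begin{equation}\label{eq:Fass}
|F'(z)|\le C(1+z^{-m}),\qquad z>0 .
\end{equation}
These classes contain those of \cite{NN21}, where $u_0$ is also continuous, $m=1$, and $F$ is $C^3$ with bounds on $F''$ and $F'''$. Write $\rho_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$ and $\bar u(t,\cdot)=\rho_t*u_0$. Given $t,f,F,\hb$ and $u_0$, define
\begin{align*}
\kU_\e&=\frac1{\beta_\e}\int_{\R^2}f(x)\big(F(u_\e(t,x))-\IE[F(u_\e(t,x))]\big)\dd x,\\
I(x)&=\IE\big[F'\big(e^{X_{\hb}}\bar u(t,x)\big)e^{X_{\hb}}\big]
=\IE\big[F'\big(e^{X_{\hb}+\sigma^2(\hb)}\bar u(t,x)\big)\big].
\end{align*}
The function $I$ is bounded. For example, $I=1/\bar u$ if $F=\log$, and $I=a\bar u^{a-1}(1-\hb^2)^{a(1-a)/2}$ if $F(z)=z^a$ with $a\le1$.

\begin{theorem}\label{thm:main}
For $i=1,\dots,n$, let $t_i\ge0$, $f_i\in C_c^\infty(\R^2)$, $F_i\in\mathfrak F$, $\hb_i\in(0,1)$ and $u_0^{(i)}\in\mathfrak C$. Let $\kU_\e^{(i)}$, $I^{(i)}$ and $\bar u^{(i)}$ be the corresponding objects, with all equations driven by the same noise. As $\e\to0$, the vector $(\kU^{(i)}_\e)_{i\le n}$ converges in law to a centered Gaussian vector with covariance
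\begin{multline}\label{eq:cov}
\Sigma_{ij}=\frac1{1-\hb_i\hb_j}\int_0^{t_i\wedge t_j}\dd s\iint\dd x\,\dd y\,f_i(x)f_j(y)I^{(i)}(x)I^{(j)}(y)\\
\times\int\dd z\,\rho_{t_i-s}(x-z)\rho_{t_j-s}(y-z)\,\bar u^{(i)}(s,z)\bar u^{(j)}(s,z).
\end{multline}
Moreover, $\IE[\kU_\e^{(i)}\kU_\e^{(j)}]\to\Sigma_{ij}$.
\end{theorem}

\begin{rem}
This contains \cite[Theorem 1.3]{NN21}. In the arXiv version of March 2021, the last integrand of \eqref{eq:cov} is printed as $\rho_s(x-z)\rho_s(y-z)\bar u^{(i)}(t_i-s,z)\bar u^{(j)}(t_j-s,z)$. For $t_i=t_j$ the two formulas agree, by the substitution $s\mapsto t_i-s$. For $t_i\ne t_j$ the printed one must be read as \eqref{eq:cov}, which is the form derived in Section 3.5 of that paper.
\end{rem}

We now introduce the two representations of the solution that we use. Let $\kF_{s,t}$ be generated by the noise in the time interval $[s,t]$, and put $\kF_t=\kF_{0,t}$. Let $V=\phi*\phi$ and $V_\e=\e^{-2}V(\cdot/\e)$. Then $V$ is a probability density supported in a ball $\{|v|\le R\}$. For adapted $H$, the integral $\iint H(s,y)\xi_\e(\dd s,\dd y)$ means $\iint(H(s,\cdot)*\phi_\e)(z)\xi(\dd s,\dd z)$. The bracket of two such integrals, with integrands $H_1$ and $H_2$, is
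\begin{equation}\label{eq:bracket}
\iiint H_1(s,y)H_2(s,y+\e v)V(v)\,\dd s\,\dd y\,\dd v .
\end{equation}
The solution started at time $s$ from a bounded deterministic function $\psi$ satisfies
\begin{equation}\label{eq:mild}
u(t,x)=\bar u(t,x)+\beta_\e\int_s^t\!\!\int\rho_{t-r}(x-y)u(r,y)\,\xi_\e(\dd r,\dd y),\qquad \bar u(t,\cdot)=\rho_{t-s}*\psi .
\end{equation}

Under $\DE_{t,x}$, let $(B_r)_{r\le t}$ be a Brownian motion run backward in time from $B_t=x$. We regard $\xi$ as an isonormal process on $\kH=L^2([0,\infty)\times\R^2)$ and set
\[
\Phi_{s,t}=\exp\big(\xi(\eta)-\tfrac12\|\eta\|_\kH^2\big),\qquad
\eta(r,z)=\beta_\e\mathbf 1_{[s,t]}(r)\,\phi_\e(B_r-z).
\]
The Feynman--Kac formula states that
\begin{equation}\label{eq:FK}
u(t,x)=\DE_{t,x}[\Phi_{s,t}\,\psi(B_s)].
\end{equation}
(See \cite{BC95}; in any dimension, the two sides have the same Wiener chaos expansion.) The point-to-plane and point-to-point partition functions are
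\[
\sZ_{s,t}(x)=\DE_{t,x}[\Phi_{s,t}],\qquad \sZ_{s,y}^{t,x}=\DE_{t,x}[\Phi_{s,t}\mid B_s=y].
\]
Both have mean one and are $\kF_{s,t}$-measurable, hence independent of $\kF_s$.

\begin{rem}[Comparison with \cite{NN21}]
Following \cite{CNN20}, the proof in \cite{NN21} reverses time and applies It\^o's formula to $F$ of the polymer martingale. The martingale part is analyzed with a quantitative local limit theorem. The It\^o correction is shown to have negligible fluctuations by means of intermediate time scales, spatial localization and stopping times. Several times $t_i$ require a further argument.

None of these steps occurs below. The Clark--Ocone formula represents every $\kU_\e^{(i)}$ exactly as a stochastic integral in the one filtration $(\kF_s)$, and the factor $\beta_\e^{-1}$ cancels. What remains is to find the limit of the integrand at a fixed point, which is Lemma~\ref{lem:key}.

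Apart from \eqref{eq:mild} and \eqref{eq:FK}, we quote no result on the SHE or on polymers. The moment bounds that \cite{NN21} takes from \cite{CSZ20} are proved in Lemma~\ref{lem:moments}. Theorem~\ref{thm:onepoint}, which \cite{NN21} also quotes, enters only in the last line of the proof of Lemma~\ref{lem:key}. For completeness we derive it in the appendix.
\end{rem}

\begin{rem}[Origin of the ideas]
The closest earlier approach is that of Dunlap, Gu, Ryzhik and Zeitouni \cite{DGRZ20} and Gu \cite{G20}, who compute the limiting variance by the Clark--Ocone formula for flat data and small coupling. In particular, the idea of replacing $1/u_\e(t,x)$ in that formula by a variable independent of the past is stated as a heuristic in \cite[Section 1.2]{G20}. The proof there uses the reversed filtration, removes the conditional expectation from the error terms by Jensen's inequality, and relies on high moments. The point of our argument is to keep the conditional expectation. Since $\sZ_{s,y}^{t,x}$ is independent of $\kF_s$, it then costs only its second moment (see \eqref{eq:CS}), which is bounded for every $\hb<1$.

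The loss of memory in Corollary~\ref{cor:memory} is a known phenomenon, used in various forms in \cite{CSZ17,CSZ20,G20,NN21}. Proposition~\ref{prop:bracket} follows the martingale approach of \cite{CNN20,NN21}, in the forward form used by Dunlap and Graham \cite{DG24}.
\end{rem}

\begin{rem}[Other related work]
Tao \cite{T22} and Dunlap and Graham \cite{DG24} treat the fluctuations of the solution itself for semilinear equations. Caravenna and Cottini \cite{CC22} give a second moment criterion for Gaussian limits of chaos expansions. Junk and Nakajima \cite{JN24} prove the equivalence of SHE and KPZ fluctuations for discrete polymers in weak disorder. The use of the Clark--Ocone formula for the periodic KPZ equation is surveyed in \cite{GK24}. In the critical window around $\hb=1$, the logarithm of the polymer partition function has a non-Gaussian limit \cite{B26}.
\end{rem}

\noindent\textbf{Note:} All times lie in a fixed interval $[0,T]$ with $T\ge1$, and $\e$ is sufficiently small. Constants $C$ depend neither on $\e$ nor on the space-time points involved. We write $\|\cdot\|_q$ for the norm of $L^q(\IP)$, and we usually drop the subscript $\e$ from $u_\e$ and $\beta_\e$.

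\medskip
\noindent\textbf{Organization of the article.} Section~\ref{sec:estimates} contains the moment bounds and the loss of memory. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Appendix~\ref{app} proves Theorem~\ref{thm:onepoint} from Section~\ref{sec:estimates} alone.

\section{Estimates for Partition Functions}\label{sec:estimates}

Let $k_\e(r)=\|\rho_{2r}*V_\e\|_\infty$. Since $k_\e(r)\le\min\{\e^{-2}\|V\|_\infty,(4\pi r)^{-1}\}$, splitting the integral at $r=\e^2$ gives
\begin{equation}\label{eq:kappa}
\kappa_\e:=\int_0^Tk_\e(r)\,\dd r\le\frac{\log\e^{-1}}{2\pi}+C,\qquad\text{so that}\qquad
\varlimsup_{\e\to0}\beta_\e^2\kappa_\e\le\hb^2<1 .
\end{equation}

\subsection{\texorpdfstring{$L^p$}{Lp}-bounds}

\begin{lemma}\label{lem:L2}
For $\hb\in(0,1)$, we have $\|\sZ_{s,y}^{t,x}\|_2\le C$ and $\|\sZ_{s,t}(x)\|_2\le C$.
\end{lemma}

\begin{proof}
The second bound follows from the first by averaging over $y$. For two paths $B$ and $\tilde B$,
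\begin{equation}\label{eq:replica}
\IE[\Phi_{s,t}(B)\Phi_{s,t}(\tilde B)]=e^{\beta^2L},\qquad L=\int_s^tV_\e(B_r-\tilde B_r)\,\dd r .
\end{equation}
The difference of two independent bridges with the same endpoints is a bridge from $0$ to $0$, of duration $\tau=t-s$, for the kernel $\rho_{2r}$. Expanding the exponential, we get
\[
\|\sZ_{s,y}^{t,x}\|_2^2=1+\sum_{n\ge1}\frac{\beta^{2n}}{\rho_{2\tau}(0)}
\int_{r_0+\dots+r_n=\tau}\int_{(\R^2)^n}\prod_{i=0}^n\rho_{2r_i}(x_{i+1}-x_i)\prod_{i=1}^nV_\e(x_i)\,\dd x_i\,\dd r_i ,
\]
where all $r_i>0$ and $x_0=x_{n+1}=0$.

Some $r_j$ is at least $\tau/(n+1)$, and then $\rho_{2r_j}\le(n+1)\rho_{2\tau}(0)$. After using this bound, integrate out $x_j,x_{j-1},\dots,x_1$ and then $x_{j+1},\dots,x_n$. These integrals contribute at most $\prod_{i\ne j}k_\e(r_i)$. Now integrate over $(r_i)_{i\ne j}$ and sum over $j$. The $n$-th term is at most $(n+1)^2(\beta^2\kappa_\e)^n$, and \eqref{eq:kappa} finishes the proof.
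\end{proof}

The next lemma is due to \cite{CSZ20}, and we prove it along the same lines. The convexity argument goes back to Talagrand and was applied to polymers in \cite{CH02}. We use two classical Gaussian inequalities.
\begin{itemize}
\item \emph{Hypercontractivity} \cite[Theorem 1.4.1]{N06}. For $\theta\in(0,1)$, let $\Gamma_\theta$ multiply the $n$-th Wiener chaos by $\theta^n$. Then $\|\Gamma_\theta Y\|_p\le\|Y\|_2$ for $p=1+\theta^{-2}$.
\item \emph{Concentration} \cite{M91}. If $\zeta$ is a standard Gaussian vector in $\R^n$ and $A\subset\R^n$ is closed, then $\IE[e^{\dist(\zeta,A)^2/4}]\le1/\IP(\zeta\in A)$.
\end{itemize}
We write $D$ for the Malliavin derivative, so that $D\Phi_{s,t}=\eta\,\Phi_{s,t}$.

\begin{lemma}\label{lem:moments}
Let $\hb\in(0,1)$. There is $p>2$ such that $\|\sZ_{s,t}(x)\|_p\le C$. For every $q\in[1,\infty)$, we have $\|\sZ_{s,t}(x)^{-1}\|_q\le C_q$.
\end{lemma}

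\begin{proof}
Write $\sZ=\sZ_{s,t}(x)$. Fix $\theta\in(\hb,1)$, and let $\sZ^*$ be the same partition function with $\hb/\theta$ in place of $\hb$. The operator $\Gamma_\theta$ turns $\exp(\xi(\eta)-\frac12\|\eta\|_\kH^2)$ into the same expression with $\theta\eta$ in place of $\eta$. Hence $\sZ=\Gamma_\theta\sZ^*$, and $\|\sZ\|_p\le\|\sZ^*\|_2\le C$ for $p=1+\theta^{-2}$.

For the negative moments, first note that \eqref{eq:replica} gives
\[
\IE\|D\sZ\|_\kH^2=\DE_{t,x}^{\otimes2}\big[\beta^2Le^{\beta^2L}\big]
\le C\,\DE_{t,x}^{\otimes2}\big[e^{\beta^2L/\theta^2}\big]=C\|\sZ^*\|_2^2\le C .
\]
Take an orthonormal basis $(e_k)$ of $\kH$, and put $\zeta=(\xi(e_k))_{k\le n}$ and $\eta_n=(\langle\eta,e_k\rangle)_{k\le n}$. Then $\IE[\sZ\mid\zeta]=G(\zeta)$, where
\[
G(w)=\DE_{t,x}\big[e^{\eta_n\cdot w-|\eta_n|^2/2}\big],\qquad w\in\R^n,
\]
is smooth and log-convex. Also $\partial_kG(\zeta)=\IE[\langle D\sZ,e_k\rangle\mid\zeta]$. Thus $\IE[G(\zeta)]=1$, while $\IE[G(\zeta)^2]$ and $\IE|\nabla G(\zeta)|^2$ are at most $C$, uniformly in $n$. By the Paley--Zygmund and Markov inequalities, there are $c,K>0$, depending only on this $C$, such that
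\[
A=\{G\ge\tfrac12,\ |\nabla G|\le K\}\qquad\text{satisfies}\qquad\IP(\zeta\in A)\ge c .
\]
The convex function $\log G$ lies above its tangent planes at the points of $A$. Therefore $\log G(w)\ge-\log2-2K\dist(w,A)$ for all $w$, and
\[
\IE[G(\zeta)^{-q}]\le2^qe^{4q^2K^2}\,\IE\big[e^{\dist(\zeta,A)^2/4}\big]\le2^qe^{4q^2K^2}/c .
\]
As $n\to\infty$, $G(\zeta)\to\sZ$ almost surely by martingale convergence, and Fatou's lemma applies.
\end{proof}

For $u_0\in\mathfrak C$, the ratio $u(t,x)/\sZ_{0,t}(x)$ lies between $\inf u_0$ and $\sup u_0$ by \eqref{eq:FK}. So Lemma~\ref{lem:moments} also holds for $u(t,x)$.

\subsection{Second moments and loss of memory}

\begin{lemma}\label{lem:second}
For $i=1,2$, let $u^{(i)}$ be the solution with parameter $\hb_i\in(0,1)$ started at time $s_i$ from a deterministic function $\psi_i$. The $\psi_i$ may depend on $\e$, provided that they are uniformly bounded. Then, for every $a>s_1\vee s_2$,
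\[
\IE\big[u^{(1)}(t,x)\,u^{(2)}(t,x+\e v)\big]-\frac{\bar u^{(1)}(t,x)\,\bar u^{(2)}(t,x)}{1-\hb_1\hb_2}\longrightarrow0
\]
as $\e\to0$, uniformly in $t\in[a,T]$, $x\in\R^2$ and $|v|\le R$.
\end{lemma}

\begin{proof}
Call the expectation $Q(t,x,v)$. Put $\bar Q=\bar u^{(1)}\bar u^{(2)}$, $b=\hb_1\hb_2$ and $s_0=s_1\vee s_2$, and let $\beta_1,\beta_2$ be the two couplings. The function $\bar Q$ is uniformly bounded, and so is $Q$, by \eqref{eq:FK} and Lemma~\ref{lem:L2}. By \eqref{eq:bracket} and \eqref{eq:mild},
\begin{equation}\label{eq:renewal}
Q(t,x,v)=\bar u^{(1)}(t,x)\bar u^{(2)}(t,x+\e v)+\int_{\{r<t-s_0\}}Q(t-r,x+y,w)\,\mu_v(\dd r,\dd y,\dd w),
\end{equation}
where $\mu_v$ is the measure on $(0,T)\times\R^2\times\{|w|\le R\}$ with density
\[
\beta_1\beta_2\,\rho_r(y)\rho_r(y+\e w-\e v)V(w).
\]

We claim that, uniformly in $|v|\le R$, the mass of $\mu_v$ tends to $b$ and concentrates at $(r,y)=(0,0)$. The $r$-marginal of $\mu_v$ has density $\beta_1\beta_2(\rho_{2r}*V_\e)(\e v)$, and
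\begin{equation}\label{eq:marginal}
\frac1{4\pi r}\Big(1-\frac{R^2\e^2}r\Big)\le(\rho_{2r}*V_\e)(\e v)\le k_\e(r)\le\frac1{4\pi r}.
\end{equation}
Integrating the lower bound over $[\e^2,T]$ and using \eqref{eq:kappa}, we see that the mass tends to $b$. For $\delta>0$, we have $\rho_r(y)\le C_\delta$ outside $\{r\le\delta,\,|y|\le\delta\}$. The mass there is thus at most $C_\delta T\beta_1\beta_2\to0$, which proves the claim.

Let $s_0<a'<a$. On $[a',T]\times\R^2$ the functions $\bar u^{(i)}$ are Lipschitz, uniformly in $\e$. Hence, uniformly over $t\ge a$, $x$ and $v$, the first term on the right of \eqref{eq:renewal} is $\bar Q(t,x)+o(1)$, and by the claim
\[
\int_{\{r<t-s_0\}}\bar Q(t-r,x+y)\,\dd\mu_v=b\,\bar Q(t,x)+o(1).
\]
In other words, $\bar Q/(1-b)$ solves \eqref{eq:renewal} up to $o(1)$. Subtract the two equations and discard the region $r>a-a'$, whose mass vanishes. We find that
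\[
\mathcal E(a):=\varlimsup_{\e\to0}\ \sup_{t\in[a,T],\,x\in\R^2,\,|v|\le R}\Big|Q(t,x,v)-\frac{\bar Q(t,x)}{1-b}\Big|
\qquad\text{satisfies}\qquad\mathcal E(a)\le b\,\mathcal E(a').
\]
Since $\mathcal E$ is bounded, iteration along a sequence $a>a'>a''>\dots>s_0$ gives $\mathcal E(a)\le Cb^n$ for all $n$. So $\mathcal E(a)=0$.
\end{proof}

\begin{cor}[Loss of memory]\label{cor:memory}
Let $\hb\in(0,1)$, and let $u$ be the solution started at time $s$ from a bounded deterministic function. For fixed $r$, $t>s\vee r$, $x\in\R^2$ and $|v|\le R$,
\[
\lim_{\e\to0}\big\|u(t,x+\e v)-\bar u(t,x)\,\sZ_{r,t}(x)\big\|_2=0 .
\]
\end{cor}

\begin{proof}
Note that $\sZ_{r,t}(x)$ is the solution started at time $r$ from the constant $1$. Expand the square. By Lemma~\ref{lem:second}, the two second moments and the mixed moment all converge to $\bar u(t,x)^2/(1-\hb^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

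For a solution $u$ of \eqref{eq:SHE} and a deterministic $g\in L^2([0,T]\times\R^2)$, consider the continuous $(\kF_\tau)$-martingale
\[
\kM_\tau(g,u)=\int_0^\tau\!\!\int g(s,y)\,u(s,y)\,\xi_\e(\dd s,\dd y).
\]
We first show that $\kU_\e$ is close to the terminal value of such a martingale.

\begin{proposition}\label{prop:linear}
Let $t\in[0,T]$, $f\in C_c^\infty(\R^2)$, $F\in\mathfrak F$, $\hb\in(0,1)$ and $u_0\in\mathfrak C$. Put
\begin{equation}\label{eq:g}
g(s,y)=\mathbf 1_{\{s<t\}}\int f(x)I(x)\rho_{t-s}(x-y)\,\dd x .
\end{equation}
Then $\|\kU_\e-\kM_T(g,u_\e)\|_2\to0$ as $\e\to0$.
\end{proposition}

By \eqref{eq:mild}, $\kM_T(g,u)=\beta^{-1}\int f(x)I(x)(u(t,x)-\bar u(t,x))\dd x$. So the proposition says that $F(u)$ and $Iu$ have the same fluctuations. We then show that the brackets become deterministic.

\begin{proposition}\label{prop:bracket}
For $i=1,2$, let $g_i\in L^2([0,T]\times\R^2)$, and let $u^{(i)}$ solve \eqref{eq:SHE} with $\hb_i\in(0,1)$ and $u_0^{(i)}\in\mathfrak C$. Then, as $\e\to0$,
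\[
\big\langle\kM(g_1,u^{(1)}),\kM(g_2,u^{(2)})\big\rangle_T\ \xrightarrow{\ L^1\ }\
\frac1{1-\hb_1\hb_2}\int_0^T\!\!\int g_1\,g_2\,\bar u^{(1)}\bar u^{(2)}\,\dd y\,\dd s .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $g_i$ by \eqref{eq:g} from the $i$-th set of data. For $\lambda\in\R^n$, let $M=\sum_i\lambda_i\kM(g_i,u^{(i)})$. By Proposition~\ref{prop:bracket},
\[
\langle M\rangle_T\ \xrightarrow{\ L^1\ }\ c:=\sum_{i,j}\lambda_i\lambda_j\Sigma_{ij}.
\]
By the Dambis--Dubins--Schwarz theorem, $M_T=w(\langle M\rangle_T)$ for a standard Brownian motion $w$, which depends on $\e$ and may live on an enlarged space. The law of the modulus of continuity of $w$ does not depend on $\e$, so $M_T-w(c)\to0$ in probability. Thus $M_T$ converges in law to $\mathcal N(0,c)$, and also $\IE[M_T^2]\to c$. By Proposition~\ref{prop:linear}, both statements hold for $\sum_i\lambda_i\kU_\e^{(i)}$ as well. Since $\lambda$ is arbitrary, the theorem follows.
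\end{proof}

\subsection{Proof of Proposition \ref{prop:linear} and the idea behind it}

The response of $F(u(t,x))$ to the noise at $(s,y)$ is a product of three random factors. The factor $u(s,y)$ is known at time $s$. The factor $\sZ_{s,y}^{t,x}$ is independent of $\kF_s$, and by Corollary~\ref{cor:memory} the factor $F'(u(t,x))$ is nearly so. Conditioning on $\kF_s$ should therefore turn the last two factors into a constant. The following lemma makes this precise.

\begin{lemma}\label{lem:key}
For $0\le s<t$ and $x,y\in\R^2$, let
\[
J_\e(s,y,x)=\IE\big[F'(u(t,x))\,\sZ_{s,y}^{t,x}\,\big|\,\kF_s\big].
\]
For every $q\in[2,\infty)$ we have $\|J_\e(s,y,x)\|_q\le C_q$. For fixed $(s,y,x)$, we have $J_\e(s,y,x)\to I(x)$ in $L^q$ as $\e\to0$.
\end{lemma}

\begin{proof}
Since $\sZ_{s,y}^{t,x}$ is independent of $\kF_s$, the conditional Cauchy--Schwarz inequality gives, for any $Y\in L^q$,
\[
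\big|\IE[Y\sZ_{s,y}^{t,x}\mid\kF_s]\big|\le\|\sZ_{s,y}^{t,x}\|_2\,\IE[Y^2\mid\kF_s]^{1/2}.
\]
By Lemma~\ref{lem:L2} and Jensen's inequality,
\begin{equation}\label{eq:CS}
\big\|\IE[Y\sZ_{s,y}^{t,x}\mid\kF_s]\big\|_q\le C\|Y\|_q .
\end{equation}
By \eqref{eq:Fass} and Lemma~\ref{lem:moments}, $F'(u(t,x))$ is bounded in every $L^q$. This proves the first assertion.

Fix $r\in(s,t)$, and abbreviate $\sZ=\sZ_{r,t}(x)$ and $\bar u=\bar u(t,x)$. By Corollary~\ref{cor:memory}, $u(t,x)-\bar u\sZ\to0$ in probability. Both $u(t,x)$ and $\bar u\sZ$ are tight in $(0,\infty)$ by Lemma~\ref{lem:moments}, and $F'$ is continuous. Hence
\[
Y=F'(u(t,x))-F'(\bar u\sZ)
\]
tends to $0$ in probability. Being bounded in every $L^q$, it tends to $0$ in every $L^q$. The variable $F'(\bar u\sZ)\sZ_{s,y}^{t,x}$ is independent of $\kF_s$, so \eqref{eq:CS} yields
\[
J_\e(s,y,x)-\IE\big[F'(\bar u\sZ)\,\sZ_{s,y}^{t,x}\big]\longrightarrow0\qquad\text{in }L^q .
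\]

To evaluate this expectation, we condition on $\kF_{r,t}$. By the Markov property of $B$,
\[
\IE[\sZ_{s,y}^{t,x}\mid\kF_{r,t}]=\DE_{t,x}[\Phi_{r,t}\mid B_s=y]=\DE_{t,x}[\Phi_{r,t}\,\psi(B_r)],
\qquad\psi=\frac{\rho_{r-s}(\,\cdot-y)}{\rho_{t-s}(x-y)} .
\]
This is the value at $(t,x)$ of the solution started at time $r$ from the bounded function $\psi$, and its mean is $1$. By Corollary~\ref{cor:memory} again, it differs from $\sZ$ by $o(1)$ in $L^2$. Therefore
\[
\IE\big[F'(\bar u\sZ)\,\sZ_{s,y}^{t,x}\big]=\IE\big[F'(\bar u\sZ)\,\sZ\big]+o(1).
\]
Finally, $F'(\bar u\sZ)\sZ$ is bounded in $L^2$ by \eqref{eq:Fass} and Lemma~\ref{lem:moments}, and $\sZ$ has the law of $\sZ_{0,t-r}(x)$. So the right side tends to $I(x)$ by Theorem~\ref{thm:onepoint}.
\end{proof}

We recall the Clark--Ocone formula; see \cite[Proposition 1.3.14]{N06}, and \cite[Proposition 6.3]{CKNP21} for space-time noise. If $Y$ belongs to the domain $\mathbb D^{1,2}$ of $D$ in $L^2$, then
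\begin{equation}\label{eq:CO}
Y=\IE[Y]+\iint\IE[D_{s,z}Y\mid\kF_s]\,\xi(\dd s,\dd z).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
For $t=0$ both terms vanish, so let $t>0$. By \eqref{eq:FK}, $u(t,x)\in\mathbb D^{1,2}$ and $Du(t,x)=\DE_{t,x}[\eta\,\Phi_{0,t}\,u_0(B_0)]$. Conditioning on $B_s=y$ gives, for $s<t$,
\[
D_{s,z}u(t,x)=\beta\int\phi_\e(y-z)\,\rho_{t-s}(x-y)\,\sZ_{s,y}^{t,x}\,u(s,y)\,\dd y .
\]
We have $\|Du(t,x)\|_\kH\le\beta(tV_\e(0))^{1/2}u(t,x)$. Moreover, $F(u)$ and $uF'(u)$ are dominated by $C(u+u^{-m})$, which is bounded in $L^2$. So the chain rule $DF(u)=F'(u)Du$ extends from functions with bounded derivative to our $F$, by truncating $F'$, and $\kU_\e\in\mathbb D^{1,2}$. Since $u(s,y)$ is $\kF_s$-measurable, \eqref{eq:CO} and Fubini's theorem give the exact identity
\[
\kU_\e=\int_0^t\!\!\int g_\e(s,y)\,u(s,y)\,\xi_\e(\dd s,\dd y),\qquad
g_\e(s,y)=\int f(x)J_\e(s,y,x)\rho_{t-s}(x-y)\,\dd x .
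\]

Take $p>2$ from Lemma~\ref{lem:moments} and define $q$ by $\frac1p+\frac1q=\frac12$. By \eqref{eq:bracket} and the Cauchy--Schwarz and H\"older inequalities,
\[
\|\kU_\e-\kM_T(g,u)\|_2^2\le\int_0^t\!\!\int\|g_\e(s,y)-g(s,y)\|_q^2\,\|u(s,y)\|_p^2\,\dd y\,\dd s .
\]
Here $\|u(s,y)\|_p\le C$, and
\[
\|g_\e(s,y)-g(s,y)\|_q\le\int|f(x)|\,\|J_\e(s,y,x)-I(x)\|_q\,\rho_{t-s}(x-y)\,\dd x .
\]
By Lemma~\ref{lem:key} and dominated convergence, the last integral tends to $0$ for each $(s,y)$. It is at most $C(\rho_{t-s}*|f|)(y)$, which is square integrable on $[0,t]\times\R^2$. A second application of dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bracket}}

For $\alpha=(s,y,v)$, put $W_\alpha=u^{(1)}(s,y)\,u^{(2)}(s,y+\e v)\ge0$. By Lemma~\ref{lem:moments}, $\|W_\alpha\|_{p/2}\le C$ for some $p>2$. By \eqref{eq:bracket}, the bracket equals
\[
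\iiint g_1(s,y)\,g_2(s,y+\e v)\,V(v)\,W_\alpha\,\dd s\,\dd y\,\dd v .
\]
Translations are continuous in $L^2$, so replacing $g_2(s,y+\e v)$ by $g_2(s,y)$ costs $o(1)$ in $L^1(\IP)$. We are left with $\int W_\alpha\,\nu(\dd\alpha)$, where
\[
\nu(\dd\alpha)=g_1(s,y)g_2(s,y)V(v)\,\dd s\,\dd y\,\dd v
\]
is a finite signed measure that does not depend on $\e$. By Lemma~\ref{lem:second} and bounded convergence, the mean of $\int W_\alpha\,\nu(\dd\alpha)$ tends to the asserted limit.

It remains to show that $\int(W_\alpha-\IE[W_\alpha])\,\nu(\dd\alpha)\to0$ in $L^1$. Since $\|W_\alpha-W_\alpha\wedge N\|_1\le CN^{1-p/2}$, it is enough to prove, for each fixed $N$, that
\[
\Var\Big(\int(W_\alpha\wedge N)\,\nu(\dd\alpha)\Big)
=\iint\Cov(W_\alpha\wedge N,W_{\alpha'}\wedge N)\,\nu(\dd\alpha)\,\nu(\dd\alpha')\longrightarrow0 .
\]
Suppose that the time coordinates of $\alpha'$ and $\alpha$ satisfy $s'<s$. Then $W_{\alpha'}$ is $\kF_{s'}$-measurable. Apply Corollary~\ref{cor:memory} with $r=s'$ to both factors of $W_\alpha$. It shows that $W_\alpha$ is within $o(1)$ in $L^1$ of an $\kF_{s',s}$-measurable variable, which is independent of $W_{\alpha'}$. Hence the covariance tends to $0$. The case $s<s'$ is symmetric, and $\{s=s'\}$ is a null set. All covariances are bounded by $N^2$, so bounded convergence finishes the proof.\qed

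\appendix
\section{Proof of Theorem \ref{thm:onepoint}}\label{app}

We follow Cosco and Donadini \cite{CoD24}, who approximate the discrete partition function by a product of independent factors. Here the approximation comes from Lemma~\ref{lem:second} and scaling.

By Corollary~\ref{cor:memory} and translation invariance, it suffices to treat $\sZ_{0,1}(0)$. Fix an integer $N\ge1$. Put $b=\hb^2$, $b_k=kb/N$, $\tau_0=1$, and $\tau_k=1-\e^{2(1-k/N)}$ for $1\le k\le N$. Define
\[
Z_k=\sZ_{\tau_k,1}(0),\qquad Y_k=\DE_{1,0}[\Phi_{\tau_k,\tau_{k-1}}]=\IE[Z_k\mid\kF_{\tau_{k-1}}].
\]
Then $Z_0=1$ and $Z_N=\sZ_{0,1}(0)$. The variables $Y_1,\dots,Y_N$ are independent and positive, with mean one, and $Y_k$ is independent of $\kF_{\tau_{k-1},1}$. We claim that, for $1\le k\le N$,
\begin{equation}\label{eq:factor}
\Var(Y_k)\to\frac{b/N}{1-b_k},\qquad\|Z_k-Z_{k-1}Y_k\|_2\to0 .
\end{equation}

Diffusive rescaling of $[\tau_k,1]$ to $[0,1]$ leaves $\beta$ unchanged and replaces $\e$ by $\e'=\e^{k/N}$. Since $\beta^2=2\pi b_k/\log(1/\e')$, Lemma~\ref{lem:second} applies on this interval with $b_k$ in place of $\hb_1\hb_2$. In particular $\IE[Z_k^2]\to1/(1-b_k)$. As $Y_1=Z_1$, this proves \eqref{eq:factor} for $k=1$.

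Let $k\ge2$. After the rescaling, \eqref{eq:mild} shows that $\Var(Y_k)$ is the integral in \eqref{eq:renewal}, for flat data and $(t,x,v)=(1,0,0)$, restricted to $\e^{2/N}<r<1$. By \eqref{eq:marginal} with $\e'$ in place of $\e$, the mass of this region tends to $b/N$, and the mass of its part $r>\frac12$ tends to $0$. For $r\le\frac12$, the integrand converges uniformly to $1/(1-b_k)$. This proves the first limit in \eqref{eq:factor}. It follows that
\[
\IE[Y_k^2]\to\frac{1-b_{k-1}}{1-b_k},\qquad
\IE[(Z_{k-1}Y_k)^2]=\IE[Z_{k-1}^2]\,\IE[Y_k^2]\to\frac1{1-b_k}.
\]
For the mixed moment, the Markov property gives
\[
\IE[Z_kY_k\mid\kF_{\tau_{k-1},1}]=\DE_{1,0}\big[\Phi_{\tau_{k-1},1}\,\psi(B_{\tau_{k-1}})\big],\qquad
\psi(y)=\IE\big[\sZ_{\tau_k,\tau_{k-1}}(y)\,Y_k\big].
\]
This is a solution started at time $\tau_{k-1}$, and its mean is $\IE[Z_kY_k]=\IE[Y_k^2]$. By Lemma~\ref{lem:L2}, $0\le\psi\le C$. Lemma~\ref{lem:second}, applied on $[\tau_{k-1},1]$, therefore gives
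\[
\IE[Z_kY_kZ_{k-1}]=\frac{\IE[Y_k^2]}{1-b_{k-1}}+o(1)\longrightarrow\frac1{1-b_k}.
\]
Expanding the square proves the second limit in \eqref{eq:factor}.

By \eqref{eq:factor}, independence and induction, $\sZ_{0,1}(0)-Y_1\cdots Y_N\to0$ in $L^2$. In the notation of the proof of Lemma~\ref{lem:moments}, $Y_k-1=\Gamma_\theta(Y_k^*-1)$. So hypercontractivity and \eqref{eq:factor} for $\hb/\theta$ give $\varlimsup_{\e\to0}\|Y_k-1\|_p^2\le C/N$, with $p>2$ and $C$ independent of $k$ and $N$. Letting $N=N(\e)\to\infty$ slowly enough, we obtain
\[
\Big\|\sZ_{0,1}(0)-\prod_kY_k\Big\|_2\to0,\qquad
\sum_k\Var(Y_k)\to\int_0^b\frac{\dd c}{1-c}=\sigma^2(\hb),\qquad
\sum_k\IE|Y_k-1|^p\to0 .
\]
The last two limits are Lyapunov's conditions. They imply that $\sum_k(Y_k-1)$ converges in law to $\mathcal N(0,\sigma^2(\hb))$, and that $\max_k|Y_k-1|\to0$ and $\sum_k(Y_k-1)^2\to\sigma^2(\hb)$ in probability. Since $\log y=(y-1)-\frac12(y-1)^2(1+o(1))$ as $y\to1$, the sum $\sum_k\log Y_k$ converges in law to $X_{\hb}$. Hence $\sZ_{0,1}(0)$ converges in law to $e^{X_{\hb}}$.\qed

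\begin{thebibliography}{DGRZ20}

\bibitem[B+26]{B26}
{\sc Q. Berger, F. Caravenna, J. Clark, A. Dunlap, Y. Gu, Z. Liu, S. Nakajima, R. Sun, L.-C. Tsai, Z. Xie} and {\sc N. Zygouras},
The Critical 2D KPZ Process, arXiv:2610.31614 (2026).

\bibitem[BC95]{BC95}
{\sc L. Bertini} and {\sc N. Cancrini},
The stochastic heat equation: Feynman--Kac formula and intermittence,
{\it J. Statist. Phys.} {\bf 78} (1995), 1377--1401.

\bibitem[BG97]{BG97}
{\sc L. Bertini} and {\sc G. Giacomin},
Stochastic Burgers and KPZ equations from particle systems,
{\it Comm. Math. Phys.} {\bf 183} (1997), 571--607.

\bibitem[CC22]{CC22}
{\sc F. Caravenna} and {\sc F. Cottini},
Gaussian limits for subcritical chaos,
{\it Electron. J. Probab.} {\bf 27} (2022); arXiv:2112.08242.

\bibitem[CSZ17]{CSZ17}
{\sc F. Caravenna, R. Sun} and {\sc N. Zygouras},
Universality in marginally relevant disordered systems,
{\it Ann. Appl. Probab.} {\bf 27} (2017), 3050--3112.

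\bibitem[CSZ20]{CSZ20}
{\sc F. Caravenna, R. Sun} and {\sc N. Zygouras},
The two-dimensional KPZ equation in the entire subcritical regime,
{\it Ann. Probab.} {\bf 48} (2020), 1086--1127.

\bibitem[CH02]{CH02}
{\sc P. Carmona} and {\sc Y. Hu},
On the partition function of a directed polymer in a Gaussian random environment,
{\it Probab. Theory Related Fields} {\bf 124} (2002), 431--457.

\bibitem[CD20]{CD20}
{\sc S. Chatterjee} and {\sc A. Dunlap},
Constructing a solution of the $(2+1)$-dimensional KPZ equation,
{\it Ann. Probab.} {\bf 48} (2020), 1014--1055.

\bibitem[CKNP21]{CKNP21}
{\sc L. Chen, D. Khoshnevisan, D. Nualart} and {\sc F. Pu},
Spatial ergodicity for SPDEs via Poincar\'e-type inequalities,
{\it Electron. J. Probab.} {\bf 26} (2021).

\bibitem[CoD24]{CoD24}
{\sc C. Cosco} and {\sc A. Donadini},
On the central limit theorem for the log-partition function of 2D directed polymers,
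arXiv:2402.14647 (2024).

\bibitem[CNN20]{CNN20}
{\sc C. Cosco, S. Nakajima} and {\sc M. Nakashima},
Law of large numbers and fluctuations in the sub-critical and $L^2$ regions for SHE and KPZ equation in dimension $d\ge3$,
arXiv:2005.12689 (2020).

\bibitem[DG24]{DG24}
{\sc A. Dunlap} and {\sc C. Graham},
Edwards--Wilkinson fluctuations in subcritical 2D stochastic heat equations,
arXiv:2405.09520 (2024).

\bibitem[DGRZ20]{DGRZ20}
{\sc A. Dunlap, Y. Gu, L. Ryzhik} and {\sc O. Zeitouni},
Fluctuations of the solutions to the KPZ equation in dimensions three and higher,
{\it Probab. Theory Related Fields} {\bf 176} (2020), 1217--1258.

\bibitem[G20]{G20}
{\sc Y. Gu},
Gaussian fluctuations from the 2D KPZ equation,
{\it Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 8} (2020), 150--185.

\bibitem[GK24]{GK24}
{\sc Y. Gu} and {\sc T. Komorowski},
Some recent progress on the periodic KPZ equation,
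arXiv:2408.14174 (2024).

\bibitem[JN24]{JN24}
{\sc S. Junk} and {\sc S. Nakajima},
Equivalence of fluctuations of discretized SHE and KPZ equations in the subcritical weak disorder regime,
arXiv:2410.06801 (2024).

\bibitem[KPZ86]{KPZ86}
{\sc M. Kardar, G. Parisi} and {\sc Y.-C. Zhang},
Dynamic scaling of growing interfaces,
{\it Phys. Rev. Lett.} {\bf 56} (1986), 889--892.

\bibitem[M91]{M91}
{\sc B. Maurey},
Some deviation inequalities,
{\it Geom. Funct. Anal.} {\bf 1} (1991), 188--197.

\bibitem[NN21]{NN21}
{\sc S. Nakajima} and {\sc M. Nakashima},
Fluctuations of two-dimensional stochastic heat equation and KPZ equation in subcritical regime for general initial conditions,
arXiv:2103.07243 (2021); {\it Electron. J. Probab.} {\bf 28} (2023), 1--38.
Numbering refers to the arXiv version of March 2021.

\bibitem[N06]{N06}
{\sc D. Nualart},
{\it The Malliavin Calculus and Related Topics}, second edition, Springer, 2006.

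\bibitem[T22]{T22}
{\sc R. Tao},
Gaussian fluctuations of a nonlinear stochastic heat equation in dimension two,
arXiv:2204.13866 (2022).

\end{thebibliography}
\end{document}
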